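\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathcal C}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Nearly MDS Locally Repairable Codes with Functional Repair and the Gap to Exact Repair}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An $(n,k,r,t)$-functional locally repairable code (FLRC) keeps $k$ symbols on $n$ nodes so that any $t$ failed nodes can be replaced, indefinitely often, by newcomers that read at most $r$ nodes each. Song and Yuen bounded the length of FLRCs for $t\in\{2,3\}$ and met their bounds with exact repair. They asked for the optimal length when $t\geq4$ and for the largest minimum distance. We answer both questions up to an absolute constant factor in the gap to the Singleton bound, in a range that includes all codes of rate at least $1/2$ with $2\leq r\leq k/8$. In particular, a constant fraction of failed nodes can be repaired at a rate within $\varepsilon$ of an MDS code, and the locality needed for this is $\Theta(\varepsilon^{-1}\log\varepsilon^{-1})$.

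We also show that functional repair is strictly stronger than exact repair. If the newcomers work in parallel, $r$ is fixed and $t$ is proportional to $n$, then exact repair forces the rate to zero, whereas functional repair comes within $O(\log^2r/r)$ of the Singleton bound. If they work sequentially, then for every $t\geq2$ there are parameters at which the optimal redundancy is $t+1$ with functional repair and $2t$ with exact repair.
\end{abstract}

\begin{IEEEkeywords}
Distributed storage, locally repairable codes, functional repair, parallel repair, Singleton bound.
\end{IEEEkeywords}

\section{Introduction}

In a distributed storage system, a file of $k$ symbols is encoded into $n$ symbols that are kept on different nodes. When nodes fail, \emph{newcomers} take their places. A newcomer reads at most $r$ other nodes, where $r$ is the \emph{locality}, and stores a combination of what it reads. Under \emph{exact repair} this combination must be the lost symbol. Under \emph{functional repair} any combination is allowed, provided that the file stays recoverable and later failures can be handled in the same way.

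Locality costs storage. By the Singleton bound a code of minimum distance $d$ has $n\geq k+d-1$, and we call $n-(k+d-1)$ its \emph{defect}. Gopalan et al. \cite{GHSY} showed that exact repair of a single failure forces a defect of at least $\lceil k/r\rceil-1$. We study how large the defect must be when any $t$ simultaneous failures are to be repaired locally, where $t$ may be as large as $d-1$. Our codes are linear and store one symbol per node.

\subsection{Local Repair of Many Failures}
Following \cite{PLK}, repair is \emph{sequential} if a newcomer may read earlier newcomers, and \emph{parallel} if it may read only surviving nodes.

For sequential exact repair, Prakash et al. \cite{PLK} bounded the rate and the distance when $t=2$. Balaji et al. \cite{BKK} found the largest rate, over all lengths, for every $r\geq3$ and every $t$. Their optimal codes come from graphs of girth greater than $t$, so they have $t=O(\log n)$. Rawat et al. \cite{RMV} used expander codes \cite{SS} to reach $t=\Omega(n)$, with guarantees that stay bounded away from the Singleton bound. Expander codes within $\varepsilon$ of that bound are known when each node stores a vector \cite{GI,RS}; those of \cite{RS} use graphs of degree $\Theta(\varepsilon^{-3})$.

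Parallel exact repair \cite{PHO} is much more restrictive. It gives each symbol many disjoint repair sets. The arguments of Katz and Trevisan \cite{KT} and of Tamo, Barg and Frolov \cite{TBF} then force the rate to zero as $t$ grows with $r$ fixed.

\subsection{Functional versus Exact Repair}
Functional repair was introduced for regenerating codes \cite{DGWWR}, where it can outperform exact repair \cite{Tian}. Ahmad and Wang \cite{AW} exhibited such a gap in the storage--bandwidth tradeoff of five-node systems with an unavailable helper, by letting the choice of helpers depend on the failure history.

In the model considered here, the known results pointed the other way. For $t=1$, Hollmann \cite{Hol} showed that functional repair does not improve on the rate $r/(r+1)$. Song and Yuen \cite{SY} defined FLRCs for general $t$ and proved
$$n\geq k+\left\lceil\frac{2k}{r}\right\rceil\quad(t=2),\qquad
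n\geq k+\left\lceil\frac{2k+\lceil k/r\rceil}{r}\right\rceil\quad(t=3).$$
They attained both bounds by exact repair when $k$ is large enough. They left open the optimal length for $t\geq4$, and the largest $d$ for given $n,k,r,t$.

\subsection{Our Contribution}
Let $n_F(k,r,t,d)$ be the least length of an FLRC of distance at least $d$, over any finite field. Consider parameters with
\begin{equation}\label{range}
r\geq2,\qquad k\geq8r,\qquad 1\leq t\leq rk,\qquad 1\leq d-t\leq k.
\end{equation}
The last two conditions hold for every FLRC of rate at least $1/2$. Throughout the paper we write
\begin{equation}\label{par}
N=\frac kr,\qquad \xi=2+\frac{N\ln r}{t},\qquad
\gamma=1+\frac{\ln r}{\ln\xi},\qquad
\lambda=1+\ln\frac{k}{d-t},\qquad
\Gamma=\min\{t,\gamma,\lambda\}.
\end{equation}
We obtain three results.

1) \emph{Optimal length and distance.} In the whole range \eqref{range},
\begin{equation}\label{main}
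n_F(k,r,t,d)=k+d-1+\Theta\!\left(\frac kr\,\Gamma\right),
\end{equation}
with absolute implied constants (Theorems \ref{lower} and \ref{upper}). For example, take $t=d-1=\tau n$ with $0<\tau<1$ fixed and $r$ large. Then every pattern of $d-1$ failures is repaired locally, and the optimal rate is
$$(1-\tau)\left(1-\Theta\!\left(\frac{\log r}{r}\right)\right).$$
If instead $d-t=\Omega(k)$, the defect is $\Theta(k/r)$, the same order as for a single failure.

2) \emph{An unbounded gap for parallel repair.} Parallel exact repair requires $k/n\leq(r/t)^{1/r}$. For large $r$ we construct parallel FLRCs of length
$$n=k+t+O\!\left(\frac kr\log^2r\right)$$
(Theorem \ref{parallel}). For every $r\geq3$ we also construct binary parallel FLRCs of rate at least $(r-2)/(r+1)$ with $t$ proportional to $n$ (Theorem \ref{binary}).

3) \emph{A gap for sequential repair.} Let $t\geq2$, $k=(t+1)b$ and $r=tb$, with $b$ large. The optimal length is exactly $k+t+1$ with functional repair and exactly $k+2t$ with exact repair (Theorem \ref{gap}).

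In our constructions each node has a \emph{role}, and a surviving node can take over the role of a failed node without changing what it stores. This moves almost all vacancies to roles that are easy to fill locally. To guarantee every infinite sequence of repairs, the nearly MDS codes use symbols of $O(n)$ bits. With random coefficients and a fixed sequence of $J$ node failures, $O(r\log((n+J)/k)+r)$ bits suffice (Proposition \ref{random}). The constants are large, and we have not optimized them.

Several tools are borrowed. The lower bound starts from the minimal repair graph of \cite{SY} and continues with counting of the kind used for dispersers \cite{RT}. Maintaining finitely many rank conditions through all repairs is the method of Wu \cite{Wu}. Our closure rules and their rank are the \emph{spanoids} of Dvir et al. \cite{DGGW}. A sparse layer of parities on top of a high-rate code is the layout of Raptor codes \cite{Sho}.

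\subsection{Organization}
Section II defines the codes and introduces role systems. Section III turns role systems into FLRCs. Section IV contains the lower bounds, Section V the constructions, and Section VI some open questions. Two probabilistic lemmas are proved in the appendices.

\section{Preliminary}
We write $[n]=\{1,\dots,n\}$ and $\overline E=[n]\setminus E$, and abbreviate $P\cup\{z\}$ and $P\setminus\{z\}$ to $P+z$ and $P-z$. The restriction of a code $\C$ to the coordinates in $P$ is $\C|_P$. An $[n,k]$ code has distance at least $d$ if and only if every $n-d+1$ columns of its generator matrix have rank $k$. From \eqref{par}, for $r\geq2$,
\begin{equation}\label{gam}
\xi^{\gamma}=r\xi,\qquad 1\leq\gamma\leq1+\log_2r\leq3\ln r.
\end{equation}

\subsection{Locally repairable codes}
\begin{defn}
Let $\C$ be an $[n,k]$ linear code. A \emph{repair set} of $i\in[n]$ is a set $R\subseteq[n]-i$ with $|R|\leq r$ such that column $i$ of a generator matrix is in the span of the columns in $R$. A \emph{repair chain} is a sequence of \emph{links} $(i_1,R_1),\dots,(i_M,R_M)$, where the $i_j$ are distinct and $R_j$ is a repair set of $i_j$ containing none of $i_j,\dots,i_M$. The coordinates outside $\{i_1,\dots,i_M\}$ are its \emph{sources}. The code is \emph{$(E,r)$-repairable} if it has a chain with $\{i_1,\dots,i_M\}=E$. It is so \emph{in parallel} if, in addition, every $R_j$ lies in $\overline E$.
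\end{defn}

\begin{defn}[\cite{SY}]
An \emph{$(n,k,r,t)$-FLRC} is a nonempty family of $[n,k]$ linear codes over one field with the following property. For each member $\C$ and each $E\subseteq[n]$ with $|E|\leq t$, some member $\C'$ is $(E,r)$-repairable and satisfies $\C'|_{\overline E}=\C|_{\overline E}$. A family with one member is an \emph{exact locally repairable code} (ELRC).
\end{defn}

We call the family \emph{parallel} if $\C'$ can always be chosen $(E,r)$-repairable in parallel. Its \emph{distance} is the least minimum distance of a member. This is at least $t+1$, because $\C'|_{\overline E}$ has dimension $k$.

\subsection{Longest repair chains}
A repair chain is a repair graph of \cite{SY} with its inner nodes listed in topological order. The next lemma restates properties of minimal repair graphs from that paper.

\begin{lem}[\cite{SY}]\label{chain}
Among all repair chains of all members of an $(n,k,r,t)$-FLRC, take a longest one. Let $M$ be its length and $S$ its set of sources. Then $M\geq t$ and $|S|\geq k$, and every $E\subseteq S$ with $|E|\leq t$ meets $R_j$ for at least $|E|$ indices $j$.
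\end{lem}
\begin{IEEEproof}
Repairing $t$ nodes produces a chain of length $t$. By induction along the chain, the columns in $S$ span all columns, so $|S|\geq k$. For the last claim, let $\C'$ be the member obtained by repairing $E$. Links with $R_j\cap E=\emptyset$ involve only $\overline E$, so they are links of $\C'$. Follow them by the $|E|$ links that repair $E$. The result is a chain of $\C'$, and its length is at most $M$.
\end{IEEEproof}

\subsection{Role systems}
\begin{defn}
A \emph{role system} consists of a finite set $B$ of \emph{base roles}, a disjoint finite set $T$ of \emph{parity roles}, a set $H(x)\subseteq B$ for each $x\in T$, and a collection of \emph{rules} $R\to y$ with $R\subseteq B$ and $y\in B$.
\end{defn}

For $S\subseteq B$, let $\cl(S)$ be the smallest superset of $S$ that contains $y$ whenever it contains $R$ for some rule $R\to y$. For $Q\subseteq B$ put
$$\rk(Q)=\min\{|S|:S\subseteq B,\ Q\subseteq\cl(S)\}.$$
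A \emph{shadow} of $P\subseteq B\cup T$ is a set obtained from $P\cap B$ by adding at most one element of $H(x)$ for each $x\in P\cap T$. Let $\psi(P)$ be the largest value of $\rk$ on a shadow of $P$. A set $R\subseteq B$ \emph{supports} a base role $y$ if $y\in\cl(R)$, and it supports a parity role $x$ if $H(x)\subseteq\cl(R)$.

Let $L$ be a set of \emph{occupied} roles, the others being \emph{vacant}. We allow two moves.
\begin{itemize}
\item A \emph{promotion} replaces an occupied parity role $x$ by a vacant role $y\in H(x)$.
\item A \emph{filling} adds a vacant role that is supported by a set $R$ of at most $r$ occupied base roles, called its \emph{helpers}.
\end{itemize}

\begin{defn}
A role system with at least $n$ roles is \emph{$(n,k,r,t,d)$-admissible} if:
\begin{itemize}
\item[(A1)] every set $L$ of roles with $n-t\leq|L|\leq n$ can be turned into a set of size $n$ by promotions followed by fillings;
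\item[(A2)] every set $P$ of $n-d+1$ roles has $\psi(P)\geq k$.
\end{itemize}
It is \emph{parallel} if in (A1) all helpers can be taken among the roles occupied just before the first filling.
\end{defn}

\section{Properties of Role Systems}

\begin{lem}\label{psi}
The function $\psi$ has the following properties.
\begin{itemize}
\item[1)] $\psi(\emptyset)=0$ and $\psi(P)\leq\psi(P+z)\leq\psi(P)+1$.
\item[2)] If a subset of $P\cap B$ supports $z$, then $\psi(P+z)=\psi(P)$.
\item[3)] If $x\in T\setminus P$ and $y\in H(x)$, then $\psi(P+y)\leq\psi(P+x)$.
\end{itemize}
\end{lem}
\begin{IEEEproof}
The function $\rk(Q)$ is monotone, grows by at most one when an element is added, and depends only on $\cl(Q)$. A shadow of $P+z$ is a shadow $Q$ of $P$ with at most one more element, and in the situation of 2) that element lies in $\cl(Q)$. This gives 1) and 2). For 3), every shadow of $P+y$ is a shadow of $P+x$.
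\end{IEEEproof}

We always use promotions greedily. Starting from a set $L$, promote until no promotion is possible. Let $A$ be the set of occupied parity roles and $D$ the set of vacant base roles at the end. Promotions preserve the number of occupied roles and, by Lemma \ref{psi}, do not increase $\psi$. Hence
\begin{equation}\label{greedy}
H(x)\cap D=\emptyset\ \text{ for all }x\in A,\qquad
|A|-|D|=|L|-|B|,\qquad
\psi(L)\geq\rk(B\setminus D).
\end{equation}

\begin{thm}\label{realize}
An $(n,k,r,t,d)$-admissible role system yields an $(n,k,r,t)$-FLRC of distance at least $d$ over every field $\F_q$ with $q\geq2^{|B|+|T|}$. If the system is parallel, so is the FLRC.
\end{thm}
\begin{IEEEproof}
Call a set $P$ of roles \emph{good} if $\psi(P)\geq k$. Call a labeling $v:B\cup T\to\F_q^k$ \emph{valid} if $v(P)$ spans $\F_q^k$ for every good $P$. Good sets have at least $k$ elements, so the columns of a Vandermonde matrix give a valid labeling.

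We use the following observation twice. Suppose that all roles except $z$ are labeled, and that every good set avoiding $z$ spans $\F_q^k$. Suppose also that $V$ is a subspace such that, for every good $P\ni z$, the span of $v(P-z)$ is either $\F_q^k$ or a hyperplane not containing $V$. Fewer than $q$ proper subspaces cannot cover $V$. So some $v(z)\in V$ avoids all these hyperplanes, and it makes the labeling valid.

\emph{Filling.} Let $v$ be valid and let $R$ support $z\notin R$. Take $V$ to be the span of $v(R)$. If $P\ni z$ is good, then $v(P-z)$ has rank at least $k-1$. Moreover $(P-z)\cup R$ is good by Lemma \ref{psi}, so $v(P-z)$ and $V$ together span $\F_q^k$. Thus we can replace $v(z)$ by a vector of $V$ and keep the labeling valid.

\emph{Promotion.} Let $v$ be valid and $y\in H(x)$. Discard the label of $y$ and move the label of $x$ to $y$. Consider a good set $P$. If $x,y\notin P$, its labels are unchanged. If $y\in P$ and $x\notin P$, its new labels are the old labels of $P-y+x$, which is good by Lemma \ref{psi}. If $x\in P$, the new labels of $P-x$ are the old labels of $P$ with one omitted, so they have rank at least $k-1$. The observation with $V=\F_q^k$ supplies a label for $x$ that makes the new labeling valid.

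Now take all codes with generator columns $v(\phi(1)),\dots,v(\phi(n))$, where $v$ is valid and $\phi:[n]\to B\cup T$ is injective. By (A2) they have dimension $k$ and distance at least $d$. When a set $E$ of at most $t$ nodes fails, apply (A1) to $\phi(\overline E)$ and update the labeling after each move. In a promotion, a surviving node changes its role and keeps its column. In a filling, a newcomer receives the filled role, whose label is a combination of the columns of its helpers. No move changes the label of any other occupied role. So the final code belongs to the family, agrees with the old code on $\overline E$, and is $(E,r)$-repairable. In the parallel case all helpers are surviving nodes.
\end{IEEEproof}

\begin{exam}\label{ex}
Let $k=(t+1)b$ and $r=tb$. Split a set $B$ of size $k$ into parts $B_0,\dots,B_t$ of size $b$. Take parity roles $x_0,\dots,x_t$ with $H(x_i)=B\setminus B_i$, and no rules. Suppose at most $t$ roles are vacant, and promote greedily. A vacant base role would lie in $H(x_i)$ for $t$ indices $i$, and these $t$ parity roles would be vacant too. This is impossible, so $D=\emptyset$. The vacant parity roles can now be filled in parallel, and (A2) follows from \eqref{greedy} and $\rk(B)=k$. We obtain a parallel $(k+t+1,k,r,t)$-FLRC.
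\end{exam}

The search for valid labels can be replaced by random coefficients, as in random network coding \cite{Ho}.

\begin{prop}\label{random}
Take an $(n,k',r,t,d)$-admissible role system and let $k<k'$. Start from a uniformly random $k\times n$ generator matrix over $\F_q$. Choose roles and moves by any rule that ignores the coefficients, and let each newcomer store a uniformly random combination of its helpers. Fix a sequence of failure sets, each of size at most $t$, of total size $J$. With probability at least $1-\binom{n+J}{k'}q^{k-k'}$, every code that occurs has dimension $k$ and distance at least $d$.
\end{prop}
\begin{IEEEproof}
Fix a nonzero $\mu\in\F_q^k$. Let $Z$ be the set of roles of the current nodes whose columns are orthogonal to $\mu$. Call the creation of a column an \emph{accident} if its role joins $Z$ although it is an initial column or has a helper outside $Z$. Given the past, each of the $n+J$ creations is an accident with probability at most $1/q$. By Lemma \ref{psi}, $\psi(Z)$ increases only at accidents, and then by at most one. If ever $|Z|\geq n-d+1$, then (A2) shows that there were at least $k'$ accidents. This has probability at most $\binom{n+J}{k'}q^{-k'}$. Sum over $\mu$.
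\end{IEEEproof}

With $k'=k+\lceil k/r\rceil$ and $q\geq(2e(n+J)/k)^{r+1}$, the failure probability is at most $2^{-k}$. Passing from $k$ to $k'$ changes only the constants in our bounds on the defect.

\section{Bounds on Code Length}

\subsection{Code length for FLRC}
\begin{thm}\label{lower}
Under \eqref{range}, an $(n,k,r,t)$-FLRC of distance at least $d$ has
$$n\geq k+d-1+\frac{N\Gamma}{54}.$$
\end{thm}

Fix a longest chain as in Lemma \ref{chain}, and a set $S_0\subseteq S$ of $k$ sources. We first show that the chain is long.

\begin{lem}\label{long}
$M\geq\frac N{12}\min\{t,\gamma\}$.
\end{lem}
\begin{IEEEproof}
Let the \emph{degree} of a source be the number of indices $j$ for which it lies in $R_j$. The degrees sum to at most $Mr$, and each is positive by Lemma \ref{chain}. So $M\geq N$. This settles the case $r<500$, where $\gamma<10$. If $t\geq N\ln r$, then $M\geq t\geq N\gamma/3$ by \eqref{gam}. We may therefore assume $r\geq500$ and $\xi>3$.

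At least $k/2$ sources in $S_0$ have degree at most $b=\lfloor2M/N\rfloor$. If $b\geq t/2$, then $M\geq Nt/4$ and we are done. Otherwise choose a uniformly random $(t-1)$-subset $Y$ of $[M]$. Say that a source is captured if it lies in no $R_j$ with $j\notin Y$. A source of degree at most $b$ is captured with probability at least
$$\prod_{i=0}^{b-1}\frac{t-1-i}{M-i}\geq\left(\frac{t}{2M}\right)^{b}.$$
By Lemma \ref{chain}, every $Y$ captures fewer than $t$ sources. Hence $\frac k2\left(\frac t{2M}\right)^b<t$, and so
\begin{equation}\label{count}
\frac{2M}{N}\ln\frac{2M}{t}\geq\ln\frac{k}{2t}.
\end{equation}
Since $\xi>3$ and $\sqrt{3r}\geq6\ln r$ for $r\geq500$,
$$\frac{k}{2t}=\frac{r(\xi-2)}{2\ln r}\geq\frac{r\xi}{6\ln r}\geq\sqrt{r\xi}=\xi^{\gamma/2}.$$
We may assume $M\leq N\gamma$. Then $2M/t\leq6N\ln r/t\leq6\xi\leq\xi^3$, and \eqref{count} gives $6M/N\geq\gamma/2$.
\end{IEEEproof}

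\begin{IEEEproof}[Proof of Theorem \ref{lower}]
Put $g=n-k-d+2\geq1$, and say that the link $(i_j,R_j)$ covers $R_j+i_j$. We claim that
\begin{equation}\label{cover}
\text{any $g$ links of the chain cover at least $k+g$ coordinates.}
\end{equation}
Otherwise the covered coordinates lie in a set of size $k+g-1=n-d+1$. The links give $g$ independent linear relations among its columns, so their rank is less than $k$, contrary to the assumed distance. One link covers at most $r+1\leq k$ coordinates, so $g\geq2$. Thus $n-(k+d-1)=g-1\geq g/2$, and it suffices to prove $g\geq N\Gamma/27$.

If $2g>M$, this follows from Lemma \ref{long}. Assume $2g\leq M$, and put $\theta=g/N$. By \eqref{cover}, $g(r+1)\geq k+g$, so $\theta\geq1$.

We select $g$ of the first $2g$ links so that many sources remain uncovered. Let $W$ be the set of sources in $S_0$ that lie in at most $4g/N$ of $R_1,\dots,R_{2g}$. Then $|W|\geq k/2$. As long as at least $g$ of these links are unselected, one of them covers at most $4|W|/N$ elements of $W$. Select it and delete those elements from $W$. After $g$ steps, since $N\geq8$,
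$$|W|\geq\frac k2\left(1-\frac4N\right)^g\geq\frac k2e^{-6\theta}.$$
The selected links cover only coordinates in $(S\setminus W)\cup\{i_1,\dots,i_{2g}\}$. Also $|S|\leq n-t<k+g+(d-t)$. So \eqref{cover} gives $|W|\leq d-t+2g$, and therefore
$$e^{6\theta}\geq\frac{k}{4\max\{d-t,2g\}}.$$
If the maximum is $d-t$, then $\lambda\leq1+\ln4+6\theta\leq9\theta$. If it is $2g$, then $\ln r\leq6\theta+\ln(8\theta)\leq9\theta$, so $\gamma\leq27\theta$ by \eqref{gam}. In both cases $\Gamma\leq27\theta$.
\end{IEEEproof}

\subsection{Code length for ELRC}
The next bound follows from the argument of \cite{TBF}. We record it for comparison with Section V-B.

\begin{prop}\label{tb}
A parallel $(n,k,r,t)$-ELRC has $k/n\leq(r/t)^{1/r}$.
\end{prop}
\begin{IEEEproof}
Given $j<t/r$ disjoint repair sets of $i$, erasing them together with $i$ produces another one. So each coordinate has at least $t/r$ disjoint repair sets. Order the coordinates by independent uniform times in $[0,1]$. Exactly $k$ columns lie outside the span of the earlier ones, and for such a column every repair set contains a later coordinate. Hence
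$$\frac kn\leq\int_0^1(1-s^r)^{t/r}\,ds\leq\int_0^\infty e^{-s^rt/r}\,ds\leq(r/t)^{1/r}.$$
\end{IEEEproof}

\begin{thm}\label{gap}
Fix $t\geq2$, and let $k=(t+1)b$ and $r=tb$. For all sufficiently large $b$, the least length of an $(n,k,r,t)$-FLRC is $k+t+1$, and the least length of an $(n,k,r,t)$-ELRC is $k+2t$.
\end{thm}
\begin{IEEEproof}
The members of an FLRC of length $k+t$ would be MDS codes, which have no repair set of size less than $k$. With Example \ref{ex}, this proves the first statement. The direct sum of an $[r+t,r]$ and a $[b+t,b]$ MDS code is an ELRC of length $k+2t$.

Suppose that an ELRC has $\rho=n-k\leq2t-1$. Let $\mathbf h_1,\dots,\mathbf h_n\in\F_q^\rho$ be the columns of a parity-check matrix. Any $t$ of them are independent. Put $\beta=(2t+2)^{-t}$ and $\delta=\beta/(2t^2)$. For a subspace $W$ let $I(W)=\{i:\mathbf h_i\in W\}$. Choose $W$ to maximize $\delta^{\dim W}|I(W)|$. Then
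\begin{equation}\label{flat}
|I(W)|\geq\delta^{2t}n,\qquad
|I(W')|\leq\delta|I(W)|\ \text{ for every proper subspace $W'$ of $W$.}
\end{equation}
Draw $i_1,\dots,i_t$ independently and uniformly from $I(W)$, and independently draw a uniform $t$-subset $Z$ of $[n]$. Let $\mathcal E$ be the event that, for some $j$, the column $\mathbf h_{i_j}$ lies outside the span of the other $t-1$ drawn columns and the columns in $Z$. We estimate $\Pr(\mathcal E)$ in two ways.

For large $b$, \eqref{flat} shows that $i_1,\dots,i_t$ are distinct with probability greater than $1/2$. Erase them. The first repair gives a dual codeword of weight at most $r+1$ that is nonzero at exactly one $i_j$. It has at least $n-r-1\geq b$ zero coordinates. These contain $Z$ with probability at least $((b-t)/n)^t\geq\beta$ for large $b$, and then $\mathcal E$ occurs. So $\Pr(\mathcal E)>\beta/2$.

On the other hand, fix $Z$ and $j$. The columns in $Z$ span a space of codimension at most $t-1$. Add the $t-1$ drawn columns other than $\mathbf h_{i_j}$ one at a time. While the current span does not contain $W$, the next column enlarges it with probability at least $1-\delta$, by \eqref{flat}. So with probability at least $1-t\delta$ the final span contains $W$, and hence $\mathbf h_{i_j}$. Summing over $j$ gives $\Pr(\mathcal E)\leq t^2\delta=\beta/2$, a contradiction.
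\end{IEEEproof}

\section{Code Construction}
We need two standard kinds of random graph. Throughout this section, \eqref{range} is assumed except in Theorem \ref{binary}, and $r_0$ is a sufficiently large absolute constant.

\begin{lem}\label{part}
Let $c,w,p,s_0$ be positive integers such that either $s_0=1$, or $c\geq3$ and $\left(\frac p{6s_0}\right)^{2c/5-1}\geq33w$. There are $c$ partitions of a set of $pw$ points, each into $p$ blocks of size $w$, such that every set $D$ with $1\leq|D|\leq s_0$ meets more than $\frac35c|D|$ of the $cp$ blocks. Consequently, more than $|D|/5$ elements of $D$ are each the only element of $D$ in some block.
\end{lem}
\begin{IEEEproof}
See Appendix A.
\end{IEEEproof}

For the second lemma put
\begin{equation}\label{lha}
\ell=\lceil144N\ln r\rceil,\qquad h=\lceil8\ell/N\rceil,\qquad
a(u)=\left\lceil72N\ln\frac{3ek}{u}\right\rceil.
\end{equation}
Then $\ell=O(N\ln r)$ and $h\leq9\ell/N=O(\ln r)$. For $u\geq\ell$ we have $3ek/u\leq r$, and so $a(u)\leq\ell$.

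\begin{lem}\label{tup}
Let $k\leq|B|\leq3k$, and let $X$ be an index set with $|X|\leq3rk$. There are $r$-tuples of elements of $B$, one for each index in $X$, with the following properties. Entries are counted with multiplicity.
\begin{itemize}
\item[(T1)] If $U\subseteq B$ and $|U|=u\geq\ell$, then fewer than $a(u)$ tuples have at most $u/(6N)$ entries in $U$.
\item[(T2)] If $D\subseteq B$ and $1\leq|D|\leq\ell$, then fewer than $|D|$ tuples have more than $h$ entries in $D$.
\end{itemize}
\end{lem}
\begin{IEEEproof}
See Appendix B.
\end{IEEEproof}

When Lemma \ref{tup} is used, $H(x)$ denotes the set of entries of the tuple with index $x$. By (T1),
\begin{equation}\label{disp}
\text{a set of at least $\ell$ base roles is disjoint from $H(x)$ for fewer than $\ell$ indices $x$.}
\end{equation}

\subsection{Sequential FLRC with defect of optimal order}

\textbf{Construction 1}: Let $r\geq r_0$ and $t<N\ln r$. Put
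$$c=\min\{2t,\lceil20\gamma\rceil\},\qquad p=\lceil6N\rceil,\qquad s_0=\lceil2t/c\rceil.$$
Take the partitions of Lemma \ref{part} with $w=r$. Let $B$ consist of any $k+d-1+cp$ of the points. Let $T$ be the set of the $cp$ blocks, and let $H(x)$ be the intersection of the block $x$ with $B$. The rules are $H(x)-y\to y$ for $x\in T$ and $y\in H(x)$.

\begin{lem}\label{c1}
Construction 1 is $(n,k,r,t,d)$-admissible for $n=|B|+|T|=k+d-1+O(N\min\{t,\gamma\})$.
\end{lem}
\begin{IEEEproof}
We first check that the construction is well defined. If $c=2t$, then $s_0=1$. Otherwise $c\geq20\gamma$ and $s_0\leq4t/c$. As $\xi>3$,
$$\frac{p}{6s_0}\geq\frac{5\gamma N}{t}\geq\frac{5(\xi-2)}{\ln\xi}\geq\sqrt\xi.$$
Also $2c/5-1\geq7\gamma$, and $\xi^{7\gamma/2}=(r\xi)^{7/2}\geq33r$. So Lemma \ref{part} applies. There are enough points, since $k+d-1\leq3k\leq pr/2$, and $c\leq r/2$ by \eqref{gam}. The length is $k+d-1+2cp$.

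For (A1), at most $t$ roles are vacant. After greedy promotion, every block that meets $D$ is a vacant parity role. If $|D|\geq s_0$, there would be more than $\frac35cs_0>t$ such blocks. So $|D|<s_0$. While $D\neq\emptyset$, some block $x$ contains exactly one element $y$ of $D$, and we fill $y$ from $H(x)-y$. Then we fill each vacant parity role $x$ from $H(x)$.

For (A2), a set of $n-d+1$ roles contains at least $k+cp$ base roles. Each block adds at most one element in the formation of a closure, so $|\cl(S)|\leq|S|+cp$. Hence $\rk$ is at least $k$ on these base roles.
\end{IEEEproof}

\textbf{Construction 2}: Let $r\geq r_0$, so that $54\ell\leq k/\sqrt r$. Put
$$j=d-1-t,\qquad u=\max\{j,54\ell\},\qquad a=a(u).$$
Take $|B|=k+u+2a\leq3k$ and $|T|=t$, and apply Lemma \ref{tup} with $X=B\cup T$. Include the rule $R\to y$ whenever at most $h$ entries of the tuple of $y$ lie outside $R$.

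\begin{lem}\label{c2}
Construction 2 is $(n,k,r,t,d)$-admissible for $n=|B|+|T|=k+d-1+O(N\min\{\ln r,\lambda\})$.
\end{lem}
\begin{IEEEproof}
For (A1), we have $|L|\geq|B|$, so greedy promotion ends with $|A|\geq|D|$. By \eqref{greedy} and \eqref{disp}, $|D|<\ell$. While $D\neq\emptyset$, (T2) provides $y\in D$ whose tuple has at most $h$ entries in $D$. The occupied set $H(y)\setminus D$ supports $y$, so we can fill it. Once $B$ is occupied, we fill each vacant parity role $x$ from $H(x)$.

For (A2), let $|P|=n-d+1=|B|-j$ and promote greedily from $P$. Then $|D|=j+|A|$. If $|D|\geq u$, then (T1), applied to a $u$-subset of $D$, gives $|A|<a$. So in any case $|D|\leq u+a$, that is, $|B\setminus D|\geq k+a$.

Suppose that $B\setminus D\subseteq\cl(S)$ with $|S|<k$. Starting from $S$, we can apply $a$ rules in succession, each adding one new role. The resulting set has fewer than $k+a$ elements, so its complement contains a $u$-set $U$. The tuple of each added role has at most $h\leq9\ell/N\leq u/(6N)$ entries in $U$. This contradicts (T1). Hence $\psi(P)\geq\rk(B\setminus D)\geq k$.

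Finally, $n-(k+d-1)=u-j+2a\leq56\ell=O(N\ln r)$. If $u=j$, this quantity is $2a(j)=O(N\lambda)$, because $d-t\leq2j$. If $u>j$, then $d-t\leq54\ell\leq k/\sqrt r$, so $\ln r\leq2\lambda$.
\end{IEEEproof}

\begin{thm}\label{upper}
There is an absolute constant $C$ such that $n_F(k,r,t,d)\leq k+d-1+CN\Gamma$ under \eqref{range}.
\end{thm}
\begin{IEEEproof}
Let $r\geq r_0$. If $t<N\ln r$, apply Theorem \ref{realize} to the shorter of Constructions 1 and 2. If $t\geq N\ln r$, then $\xi\leq3$ and $\min\{t,\gamma\}\geq\frac12\ln r$, so Construction 2 suffices.

Let $r<r_0$. Then $d=O(k)$ and $N\Gamma\geq k/r_0$. So it suffices to find an ELRC of length $O(k)$ that repairs $d$ failures with locality $2$. Apply Lemma \ref{part} with $c=3$, $w=4$, $s_0=d$ and $p=6\cdot132^5(k+d)$. The binary words with even weight on every block form a code of length $4p$ and dimension at least $p\geq k$. For each block, with symbols $y_1,\dots,y_4$, append the symbol $z=y_1+y_2=y_3+y_4$.

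Erase at most $d$ symbols. While an original symbol is missing, some block misses exactly one, say $y_1$. Restore $z$ from $y_3,y_4$ if necessary, and then $y_1$ from $z,y_2$. At the end restore the remaining appended symbols. Any $k$-dimensional subcode is the required ELRC, of length $7p=O(k)$.
\end{IEEEproof}

Theorems \ref{lower} and \ref{upper} together prove \eqref{main}.

\subsection{Parallel FLRC}
In parallel repair the base roles cannot be restored before the parity roles. We therefore use more roles than nodes and let some base roles stay vacant. In the next construction every newcomer takes a parity role, and vacant base roles are reached only by promotion.

\textbf{Construction 3}: Let $r\geq r_0$. Take $|B|=k+(h+1)\ell\leq3k$ and $|T|=t+2\ell$, and apply Lemma \ref{tup} with $X=T$. Include the rule $R\to y$ whenever $y\in H(x)$ and $|H(x)\setminus R|\leq h$ for some $x\in T$. Put $n=|B|+t$.

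\begin{thm}\label{parallel}
For $r\geq r_0$, $k\geq8r$ and $1\leq t\leq rk$, there is a parallel $(n,k,r,t)$-FLRC with
$$n=k+t+O\!\left(\frac kr\ln^2r\right).$$
\end{thm}
\begin{IEEEproof}
The length in Construction 3 is as stated, by \eqref{lha}. By Theorem \ref{realize}, it suffices to show that the system is parallel and $(n,k,r,t,t+1)$-admissible. Let $|B|=n-t\leq|L|\leq n$ and promote greedily from $L$. Then $|A|\geq|D|$, so $|D|<\ell$ by \eqref{greedy} and \eqref{disp}.

For (A1), the number of vacant parity roles is
$$|T|-|A|=n-|L|+2\ell-|D|>n-|L|+\ell.$$
By (T2), fewer than $\ell$ of them have $|H(x)\cap D|>h$. Each of the others is supported by $H(x)\setminus D$, which is already occupied. So $n-|L|$ roles can be filled in parallel.

For (A2), it is enough by \eqref{greedy} to show that $\rk(B\setminus D)\geq k$. Suppose that $B\setminus D\subseteq\cl(S)$ with $|S|<k$. The closure is reached from $S$ by steps that each absorb a whole set $H(x)$ with between $1$ and $h$ new elements. Different steps use different $x$. Since $|\cl(S)|>|B|-\ell=k+h\ell$, there are at least $\ell$ steps. After $\ell$ steps the current set has fewer than $k+h\ell$ elements. Its complement has more than $\ell$ elements and is disjoint from $H(x)$ for $\ell$ indices $x$. This contradicts \eqref{disp}.
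\end{IEEEproof}

Leaving symbols unstored already overcomes Proposition \ref{tb} over the binary field and with small locality.

\begin{thm}\label{binary}
Let $r\geq3$, $t\geq1$ and $p\geq30(33(r+1))^5t$ be integers. There is a binary parallel $(n,k,r,t)$-FLRC with $n=p(r+1)-4t$ and $k=p(r-2)$.
\end{thm}
\begin{IEEEproof}
Apply Lemma \ref{part} with $c=3$, $w=r+1$ and $s_0=5t$. The binary words with even weight on every block form a code of dimension at least $k$. Let $\C_0$ be a $k$-dimensional subcode. Any $5t$ erasures in $\C_0$ can be restored one at a time. So deleting any $4t$ coordinates of $\C_0$, and listing the others in any order, gives an $[n,k]$ code. Take the family of all these codes.

When a nonempty set $E$ of at most $t$ nodes fails, $4t+|E|\leq5t$ coordinates of $\C_0$ are missing. At least $(4t+|E|)/5\geq|E|$ of them are each the only missing coordinate of some block. Each such coordinate is a sum of $r$ surviving symbols. The newcomers store $|E|$ of them, and the new code is again in the family.
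\end{IEEEproof}

\section{Conclusions}
We determined the least defect of an FLRC up to an absolute constant factor throughout the range \eqref{range}. Repairing all $d-1$ failures locally increases the defect by at most a factor $O(\log r)$ over repairing one. We also separated functional from exact repair, by a factor approaching two in redundancy for sequential repair and by an unbounded factor in rate for parallel repair.

Several questions remain. For $t=d-1=\Theta(k)$, the optimal defect of a parallel FLRC lies between the orders $\frac kr\log r$ and $\frac kr\log^2r$. We do not know whether a linear ELRC with one symbol per node can approach the Singleton bound with bounded locality when $t=\Theta(n)$. It would also be useful to attain \eqref{main}, for unlimited sequences of failures, over a field whose size does not depend on $n$.

\appendices

\section{Proof of Lemma \ref{part}}
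For $s_0=1$ any partitions will do. Otherwise choose the partitions independently and uniformly. The hypothesis implies $p>6s_0$. Fix $D$ of size $s\leq s_0$, and in each partition reveal the positions of its elements one at a time. Call a placement a repeat if its block already contains a revealed element. After $i<s$ placements, the conditional probability of a repeat is at most $i(w-1)/(pw-i)\leq s/p$.

If $D$ meets at most $\frac35cs$ blocks, then at least $\frac25cs$ of the $cs$ placements are repeats. This has probability at most $2^{cs}(s/p)^{2cs/5}\leq(6s/p)^{2cs/5}$. Summing over the sets of size $s$ gives at most
$$\left(\frac{epw}{s}\right)^s\left(\frac{6s}{p}\right)^{2cs/5}
=\left(6ew\left(\frac{6s}{p}\right)^{2c/5-1}\right)^s
\leq\left(\frac{6e}{33}\right)^s<2^{-s}.$$
The sum over $s$ is less than one, so suitable partitions exist.

For the last assertion, $D$ has $cs$ incidences with more than $\frac35cs$ blocks. So more than $2\cdot\frac35cs-cs=cs/5$ blocks meet it exactly once. Each element lies in only $c$ blocks.

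\section{Proof of Lemma \ref{tup}}
Choose all entries independently and uniformly from $B$.

For (T1), fix $U$ of size $u\geq\ell$ and write $a=a(u)$. Note that $a\geq72N$, since $u\leq3k$. The number of entries of a tuple in $U$ is binomial with mean at least $u/(3N)$. By the Chernoff bound, it is at most $u/(6N)$ with probability at most $e^{-u/(24N)}$. By the definitions of $a$ and $\ell$,
$$\binom{|B|}{u}\leq\left(\frac{3ek}{u}\right)^u\leq e^{au/(72N)},\qquad
\binom{|X|}{a}\leq\left(\frac{3erk}{72N}\right)^a\leq r^{2a}\leq e^{au/(72N)}.$$
So (T1) fails for some set of size $u$ with probability at most
$$\binom{|B|}{u}\binom{|X|}{a}e^{-au/(24N)}\leq e^{-au/(72N)}\leq e^{-u}.$$
The sum over $u\geq\ell$ is less than $1/2$.

For (T2), fix $D$ of size $s\leq\ell$. A tuple has more than $h$ entries in $D$ with probability at most
$$\binom rh\left(\frac sk\right)^h\leq\left(\frac{es}{hN}\right)^h\leq\left(\frac{s}{e\ell}\right)^h\leq\frac{s^2}{\ell^2}e^{-h}.$$
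We have $k/\ell\leq r/99$ and $h\geq1152\ln r$. So (T2) fails for some set of size $s$ with probability at most
$$\left(\frac{3ek}{s}\cdot\frac{3erk}{s}\cdot\frac{s^2}{\ell^2}e^{-h}\right)^s\leq(r^3e^{-h})^s\leq4^{-s}.$$
The sum over $s\geq1$ is at most $1/3$. Hence (T1) and (T2) hold together with positive probability.

\end{document}
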